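\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{U^{\ge 0}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Rationality of the coset construction\\ for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The representations of the exchange algebra of SOS type vertex operators are
classified, for every untwisted quantum affine algebra, all positive integer
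levels $k,l$, and every $q$ that is not a root of unity. All of them are completely
reducible, and the irreducible ones are the multiplicity spaces of the coset
construction, one for each dominant weight of level $k+l$. For the primary field
$\phi_{12}$ of the deformed Virasoro algebra, the same conclusion follows from the
exchange relation, the position of the poles and a single residue. A parallel
uniqueness theorem is obtained for the $q$-vertex operators themselves.
\end{abstract}

\section{Introduction}

Let $V(\la)$ and $V(\mu)$ be integrable highest weight modules of levels $k$ and $l$
over a quantum affine algebra $U_q(\widehat{\mathfrak g})$. The $q$-analog of the coset
construction \cite{GKO} deals with the multiplicity spaces in
\begin{equation}\label{dec}
V(\la)\otimes V(\mu)=\bigoplus_\nu V(\nu)\otimes\Om^\nu_{\la\mu},
\qquad \Om^\nu=\bigoplus_{\la,\mu}\Om^\nu_{\la\mu}.
\end{equation}
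Jimbo, Miwa and Ohta \cite{JMOh} defined operators on $\Om^\nu$ by composing a vertex
operator (VO) of type I with one of type II:
\begin{equation}\label{psi}
\psi(z):\ V(\la)\otimes V(\mu)\longrightarrow V(\la')\otimes V_z\otimes V(\mu)
\longrightarrow V(\la')\otimes V(\mu').
\end{equation}
These operators create the kinks of the RSOS models, and they obey exchange relations
with elliptic coefficients. For $\mathfrak g=\mathfrak{sl}_2$ and $l=1$, $\psi(z)$ is the
primary field $\phi_{12}(z)$ of the deformed Virasoro algebra (DVA) of \cite{SKAO}. In that
case Jimbo and Shiraishi \cite{JS} derived the defining relation of DVA from the exchange
relation and the poles of $\psi(z_1)\psi(z_2)$.

Lukyanov and Pugai \cite{LP1} proposed to view the deformed theory as the representation
theory of such an exchange algebra. Representations by free fields were constructed in
\cite{LP1,LP2,Ko}. We know of no published classification of its representations beyond
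the free fermion case.

Here we show that the relations of $\psi(z)$ determine the whole construction.
For all $\mathfrak g,k,l$, and $q$ not a root of unity, \emph{the spaces $\Om^\nu$ are
irreducible and mutually inequivalent, and every representation is a direct sum of
copies of them} (Theorem \ref{main}). No grading, unitarity or finiteness is assumed.
For vertex operator algebras this strong form of rationality is called regularity
\cite{DLM}. For the conformal cosets with $l=1$ and $\mathfrak g$ simply laced,
rationality was obtained by identifying the coset with a $W$-algebra \cite{ACL,Ar}.
Our proof uses neither such an identification nor the limit $q\to1$.

The relations we impose in general say that products of the $\psi(z)$ are compatible with
all intertwiners of level zero modules. In the DVA case much less is needed: the three
properties (b1)--(b3) of \cite{JS} already characterize the coset representations
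(Theorem \ref{dva}).

The idea of the proof is the following. The matrix elements of the $\Om^\nu$ span a space
$H$, which is a two-sided quotient of the modified quantum affine algebra of level zero.
The cells of Beck and Nakajima \cite{BN} filter $H$ by particle content. A matrix element
of an arbitrary representation defines an element of the completion of $H$ for this
filtration. For $\mathfrak{sl}_2$ at level one, the one-sided version of this completion was
identified with a space of form factors in \cite{FJKMMT}; see \cite{KL} for a related
filtration at $q=1$. The completion is far larger than $H$, and the new step is to show that
our element lies in $H$ itself (Proposition \ref{key}). The reason is that the order of the
pole of $\psi(z_1)\cdots\psi(z_n)m$ at $z_n=0$ is bounded independently of $n$. This bound
confines all the successive approximations to one finite dimensional subspace of $H$,
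built from a Demazure module.

The argument also applies to the type I VO's alone, and shows that their relations
determine the modules $V(\la)$. This is explained in the last section.

\section{Vertex operators for $U_q(\widehat{\mathfrak g})$}

\subsection{Notation}

Let $\mathfrak g$ be a simple Lie algebra, and let $q\in\C^\times$ be not a root of unity.
We write $U$ for the untwisted quantum affine algebra without the scaling element. It has
generators $e_i,f_i,t_i^{\pm1}$, antipode $S$, and coproduct
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
We grade $U$ by $\deg e_0=-\deg f_0=1$, the other generators having degree $0$. Weights
are taken modulo $\delta$ unless stated otherwise. We need three Hopf subalgebras: $B$ is
generated by all the $e_i,t_i^{\pm1}$; $B_i$ by $B$ and $f_i$; and $\Up$ by $B$ and all the $f_i$
with $i\ne0$. The modified algebra of level zero is $\dot U=\bigoplus_\eta U1_\eta$.

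Let $P_k$ be the set of dominant integral weights of level $k$. The module $V(\la)$ has a
highest weight vector $|\la\rangle$ of degree $0$. Its restricted dual is $V(\la)^\vee$, and
$\langle\la|$ is the dual vector. Recall that graded integrable modules in the category
$\mathcal O$ are completely reducible, with the same characters as at $q=1$.

Let $V_j$ be the finite dimensional fundamental module with highest weight $\varpi_j$, and let
$V_{j,z}=V_j[z^{\pm1}]$ be its affinization, $\deg z=1$. For $\jj=(j_1,\dots,j_n)$, $n\ge0$, set
\[
X_\jj=V_{j_1,z_1}\otimes\cdots\otimes V_{j_n,z_n},\qquad |\jj|=\varpi_{j_1}+\dots+\varpi_{j_n}.
\]
We denote by $u\in X_\jj$ the product of the highest weight vectors, and by $u^*$ the
corresponding coordinate functional. We write $X_\K$ and $X_\LL$ for the extension of scalars
of $X_\jj$ to
\[
\K=\C(z_1,\dots,z_n)\ \subset\ \LL=\C((z_1))\cdots((z_n)).
\]

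\subsection{Properties of $\Phi(z),\Psi^*(z)$}

Fix $k,l\ge1$. For $\la,\la'\in P_k$, $\mu,\mu'\in P_l$ and an integrable module $X$ of level
zero, put
\begin{align*}
F_{\la'\la}(X)&=\{v\in X_{\la-\la'}\mid f_i^{\la(h_i)+1}v=0\ \text{for all }i\},\\
C_{\mu'\mu}(X)&=\Bigl(X\Big/\sum_if_i^{\mu(h_i)+1}X\Bigr)_{\mu'-\mu}.
\end{align*}
By the representation theory of $U_q(\mathfrak{sl}_2)$, the same spaces are obtained with
$e_i^{\la'(h_i)+1}$ and $e_i^{\mu'(h_i)+1}$ in place of the powers of $f_i$. The VO's
\cite{FR} are classified as follows \cite{DJO}, over any field of scalars containing $\C$.
\begin{enumerate}
\item[(f1)] The intertwiners
$\Phi_v:V(\la)\to V(\la')\widehat\otimes X$ and $\Psi^*_\ell:X\otimes V(\mu)\to\widehat V(\mu')$
correspond bijectively to their leading terms
\[
v=\langle\la'|\Phi_v|\la\rangle\in F_{\la'\la}(X),\qquad
\ell=\langle\mu'|\Psi^*_\ell|\mu\rangle\in C_{\mu'\mu}(X)^* .
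\]
\end{enumerate}
For $v\in F_{\la'\la}(V_j)$ and $\ell\in C_{\mu'\mu}(V_j)^*$, the VO's attached to $V_{j,z}$ are
written $\Phi_v(z)$ and $\Psi^*_\ell(z)$. The products $\Phi_{v_1}(z_1)\cdots\Phi_{v_n}(z_n)$ and
$\Psi^*_{\ell_1}(z_1)\cdots\Psi^*_{\ell_n}(z_n)$ are VO's for $X_\LL$. We denote their leading terms
by $v_1*\dots*v_n$ and $\ell_1*\dots*\ell_n$. These are the usual solutions of the $q$-KZ equation.

The factorization of VO's will be used in the following form.

\begin{lem}\label{fus}
Let $Y$ be a finite dimensional module over a field $\F\supset\C$. Set
$X=Y\otimes V_{j,z}$, with scalars extended to $\F((z))$, and $\Lambda=(Y\otimes V_j)[[z]]$.
Let $\ka$ run over $P_k$, and let $v,v'$ run over bases of $F_{\la'\ka}(Y)$ and $F_{\ka\la}(V_j)$.
Then the vectors $v*v'$ form an $\F[[z]]$-basis of $F_{\la'\la}(X)\cap\Lambda$. Likewise the
$\ell*\ell'$ form a basis of $C_{\mu'\mu}(X)^*\cap\Lambda^*$, where $\Lambda^*$ is the dual lattice.
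\end{lem}

\begin{proof}
We have $v*v'\in\Lambda$. Modulo $z$ it equals $v\otimes v'$ plus terms whose second factor has
higher weight than $v'$. Since the weight of $v'$ determines $\ka$, these vectors are linearly
independent modulo $z$.

Let $\Phi$ be any VO with leading term in $\Lambda$. All components of $\Phi|\la\rangle$ arise from
the leading term by the action of $B$, so
\[
\Phi|\la\rangle=\sum_{p\ge0}\sum_a\phi_{p,a}\otimes x_az^p .
\]
Here $\{x_a\}$ is a weight basis of $V_j$, and the $\phi_{p,a}$ are weight vectors of
$V(\la')\widehat\otimes Y$. Regard $\phi_{p,a}$ as a vector of degree $-p$ in the affinization of that
module. Since $e_i\Phi|\la\rangle=0$, the span of the $\phi_{p,a}$ is stable under $B$. Hence they
generate a module $\mathcal V$ in the category $\mathcal O$.

Each $\phi_{p,a}$ is a functional on a weight space of an integrable module. Such a functional is
killed by a power of $e_i$ if and only if it is supported on finitely many isotypic components for
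the $i$-th $U_q(\mathfrak{sl}_2)$, and the same holds for $f_i$. Thus $\mathcal V$ is integrable, and
is a direct sum of modules $V(\ka)$. The inclusion of a summand is a VO for $Y$. Projecting $\Phi$
to that summand gives a VO for $V_{j,z}$ times a non-negative power of $z$, and each power occurs
for finitely many summands. So $\Phi$ is an $\F[[z]]$-linear combination of products.

For type II, transpose $Y$ and $V_{j,z}$ to the target and argue in the same way.
\end{proof}

By induction on $n$, the $v_1*\dots*v_n$ give a basis of $F_{\la'\la}(X_\LL)$, and the
$\ell_1*\dots*\ell_n$ give a basis of $C_{\mu'\mu}(X_\LL)^*$.

\subsection{Level zero modules}

Enumerate the dominant weights of $\mathfrak g$ as $\xi_1=0,\xi_2,\dots$ in order of
non-decreasing length. Fix $\jj$ with $|\jj|=\xi=\xi_s$. Let $R$ be the ring of Laurent polynomials in
$z_1,\dots,z_n$ that are symmetric in the variables attached to each $V_j$, and let $R^+$ be the
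subring of polynomials. Set
\[
\W=Uu,\quad \W^+=\Up u\ \subset X_\K,\qquad
\W'=u^*U,\quad \W'^+=u^*\Up\ \subset X_\K^* .
\]
We quote the following results.
\begin{enumerate}
\item[(f2)] $X_\K$ and $X_\K\otimes_\K X_\K$ are absolutely irreducible. Any two orderings of the factors
are related by an isomorphism preserving $u$ and $u^*$, the normalized $R$-matrix.
\item[(f3)] $X_\K$ has a basis $\{g_b\}$ of homogeneous weight vectors such that
\[
\W=\bigoplus_bRg_b,\qquad \W^+=\bigoplus_bR^+g_b,
\]
and each $f_i^p\W$ is spanned over $R$ by a subset of it. The space $X_\K^*$ has a basis $\{g'_b\}$
with the same properties for $\W'$, $\W'^+$ and $\W'f_i^p$.
\item[(f4)] There are two-sided ideals $\dot U=I_0\supset I_1\supset\cdots$, each spanned by a subset
of the canonical basis, with $\bigcap_sI_s=0$ and $1_{\xi_s}\in I_{s-1}$. The ideal $I_s$ kills $X_\jj$, and the
action on $X_\K$ induces an isomorphism
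\[
I_{s-1}/I_s\ \overset\sim\longrightarrow\ \bigoplus_{b,b'}R\,g_b\otimes g'_{b'}\ \subset\ X_\K\otimes X^*_\K,
\qquad x1_\xi y\mapsto xu\otimes u^*y .
\]
\end{enumerate}

Statement (f2) follows from the irreducibility criterion of \cite{FM}. The others rest on
\cite[Theorem 4.16 and \S6]{BN}; see \cite{Na} for a summary. Namely, $\W$ is the extremal
weight module of weight $\xi$. Its global basis consists of the products of Schur functions in
$R$ with $\dim X_\K$ vectors $G_b$, and the canonical basis of the cell $I_{s-1}/I_s$ consists of the
corresponding triple products. The subspaces $f_i^p\W$ and the Demazure submodule $\W^+$ are
spanned by global basis vectors \cite[\S2]{K2}. Hence $\W^+=\bigoplus_b\mathfrak a_bG_b$ with
$R^+$-submodules $\mathfrak a_b\subset R$.

By \cite[\S\S6,7]{NS} and \cite{LNSSS}, the graded character of $\W^+/R^+_{>0}\W^+$ is the
Macdonald polynomial at $t=0$, and that of $\W^+$ is this polynomial times the character of
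$R^+$. So $\W^+$ is free over $R^+$, and each $\mathfrak a_b$ is principal. The Demazure
submodules exhaust $\W$, so $R\W^+=\W$ and the generator of $\mathfrak a_b$ is a unit. Multiplying
$G_b$ by it gives $g_b$. The anti-involution exchanging $e_i$ and $f_i$ identifies $\W'$ with $\W$,
and $\W'^+$ with the opposite Demazure submodule, to which the same results apply.

The references for (f3) and (f4) treat $q$ as an indeterminate. Their assertions concern bases of the
integral forms, and so they specialize to our $q$. Here the $V_j$ stay irreducible because their
characters do not depend on $q$ \cite{FM}. The specialized $g_b$ span a non-zero submodule of
$X_\K$, so they remain a basis by (f2), and similarly for the $g'_b$.

\section{The coset algebra}

\subsection{Vertex operators of SOS type}

By a \emph{system of fields} we mean a vector space
$M=\bigoplus_{\la\in P_k,\,\mu\in P_l}M_{\la\mu}$ together with linear maps
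\[
\psi(\ell,v;z):\ M_{\la\mu}\longrightarrow M_{\la'\mu'}((z)),
\]
given for each $j$ and depending bilinearly on $\ell\in C_{\mu'\mu}(V_j)^*$ and $v\in F_{\la'\la}(V_j)$.
The operators \eqref{psi}, that is
\[
\psi(\ell,v;z)=(1\otimes\Psi^*_\ell(z))\circ(\Phi_v(z)\otimes1),
\]
commute with $U$. They make each $\Om^\nu$, $\nu\in P_{k+l}$, a system of fields.

Let $m\in M_{\la\mu}$, $m^*\in M_{\la'\mu'}^*$ and $d\in\Z$. By Lemma \ref{fus} there is a unique
$\LL$-bilinear form $G_\jj$ on $C_{\mu'\mu}(X_\LL)^*\times F_{\la'\la}(X_\LL)$ such that
\begin{equation}\label{G}
G_\jj(\ell_1*\dots*\ell_n,\,v_1*\dots*v_n)
=\br{m^*,\psi(\ell_1,v_1;z_1)\cdots\psi(\ell_n,v_n;z_n)m}_d ,
\end{equation}
where the subscript $d$ means the part of total degree $d$ in the $z_a$. We call the $G_\jj$
the \emph{correlation functions} of $(m^*,m,d)$.

Let $\mathcal F$ be the category of graded subquotients of finite direct sums of the $X_\jj$. Its
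morphisms are the homogeneous $U$-linear maps, of any degree. We call a system of fields a
\emph{representation of the coset algebra} if, for $X\in\mathcal F$ and $d\in\Z$, there exist fused
operators
\[
\psi_X[d]:\ M_{\la\mu}\otimes F_{\la'\la}(X)\longrightarrow M_{\la'\mu'}\otimes C_{\mu'\mu}(X)
\]
that raise the degree in $X$ by $d$ and have the following properties.
\begin{enumerate}
\item[(m1)] They commute with the morphisms of $\mathcal F$.
\item[(m2)] $G_\jj(\ell,v)=\br{m^*\otimes\ell,\ \psi_{X_\jj}[d](m\otimes v)}$ for all $\jj,m^*,m,d$.
\end{enumerate}

Multiplication by $z_a$ is a morphism, so $\psi_{X_\jj}[d]$ is linear over the Laurent polynomials,
and (m2) makes sense over $\LL$. These conditions express the usual relations uniformly in
$\mathfrak g$. By (m2), a product of fields has no singularities other than those of the $q$-KZ
solutions. Applying (m1) to the $R$-matrices, with denominators cleared, gives the exchange
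relations. Applying it to submodules and quotients at special values of $z_a/z_b$ gives the
annihilation and bound state conditions.

Each $\Om^\nu$ is a representation. Its fused operators are obtained by putting $X$ in place of $V_z$
in \eqref{psi}.

\subsection{Representations}

Set $\Om=\bigoplus_\nu\Om^\nu$. Its homogeneous components are finite dimensional. Let $\mathcal E$ be
the algebra spanned by the homogeneous endomorphisms of $\Om$ that preserve each $\Om^\nu$. This
is the graded commutant of $U$ in $\bigoplus_{\la,\mu}V(\la)\otimes V(\mu)$.

\begin{thm}\label{main}
Let $\mathfrak g$ be any simple Lie algebra, let $k,l\ge1$, and let $q$ be not a root of unity.
\begin{enumerate}
\item[(c1)] On any finite dimensional subspace of $\Om$, any element of $\mathcal E$ coincides with a
polynomial in the Fourier components of the fields and the projections onto the sectors $(\la,\mu)$.
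The $\Om^\nu$, $\nu\in P_{k+l}$, are non-zero, irreducible and mutually inequivalent.
\item[(c2)] Every representation of the coset algebra is a direct sum of copies of the $\Om^\nu$.
\end{enumerate}
\end{thm}

Thus the category of representations is equivalent to that of direct sums of integrable highest
weight modules of level $k+l$. We prove the theorem in Section 4.

\subsection{The case of DVA}

Take $\mathfrak g=\mathfrak{sl}_2$, $l=1$ and $x=-q\in(0,1)$. As in \cite{JS}, put $p^*=x^{2k+4}$,
$\{z\}=(z;x^4,p^*)_\infty$, and
\[
\eta_I(z)=\frac{\{p^*x^2z\}^2}{\{p^*x^4z\}\{p^*z\}},\qquad
\eta_{II}(z)=\frac{(x^2z;x^4)_\infty}{(z;x^4)_\infty},\qquad \eta=\eta_I\eta_{II}.
\]
For each pair of adjacent weights $\la',\la\in P_k$ there is one field $\psi^{(\la',\la)}(z)$. It interchanges
the two values of $\mu$. We normalize it as in \cite{JS}, including the fractional power of $z$ prescribed
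there. For a path $\pp=(\ka_0,\dots,\ka_n)$ in $P_k$ set
\[
\Gamma_\pp(z_1,\dots,z_n)=\prod_{a<b}\eta(z_b/z_a)\,
\br{m^*,\psi^{(\ka_0,\ka_1)}(z_1)\cdots\psi^{(\ka_{n-1},\ka_n)}(z_n)m}_d .
\]
By \cite[Proposition 3.1]{JS}, the fields on $\Om^\nu$ have the following properties.
\begin{enumerate}
\item[(b1)] Up to power functions, $\Gamma_\pp$ converges for $|z_1|\gg\dots\gg|z_n|$ and continues
meromorphically to $(\C^\times)^n$. Its poles are at most simple and lie on $z_b/z_a=x^2p^{*-s}$,
with $a<b$ and $s\ge0$.
\item[(b2)] With the RSOS Boltzmann weights $W$ of \cite{JS},
\begin{multline*}
\Gamma_{(\dots,\ka_a,\dots)}(\dots,z_a,z_{a+1},\dots)=
\Bigl(\frac{z_a}{z_{a+1}}\Bigr)^{\frac{k+3}{2k+4}}\\
\times\sum_\ka\Gamma_{(\dots,\ka,\dots)}(\dots,z_{a+1},z_a,\dots)\,
W\Bigl(\begin{matrix}\ka_{a+1}&\ka_a\\ \ka&\ka_{a-1}\end{matrix}\Big|\frac{z_a}{z_{a+1}}\Bigr).
\end{multline*}
\item[(b3)] Inside any product, and with the constants $c_{\la'\la}$ of \cite{JS},
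\[
\operatorname{res}_{z_1=x^{-2}z_2}\psi^{(\la'',\la')}(z_1)\psi^{(\la',\la)}(z_2)\frac{dz_1}{z_1}
=\delta_{\la''\la}\,c_{\la'\la}\,\mathrm{id}.
\]
\end{enumerate}

The converse holds, with no assumption about fused operators.

\begin{thm}\label{dva}
Every system of fields satisfying (b1)--(b3) is a direct sum of copies of the $k+2$ systems $\Om^\nu$,
$\nu\in P_{k+1}$.
\end{thm}

The proof is in Section 5. It follows that the procedure of \cite{JS}, applied to any solution of
(b1)--(b3), yields only direct sums of the DVA modules $\Om^\nu_{\la\mu}$. This applies to a free
field construction as soon as (b1)--(b3) have been checked for it.

For $k=1$ the field is a free fermion \cite{JS}, and Theorem \ref{dva} reduces to the uniqueness of the
Fock representation. The three systems are the Neveu--Schwarz Fock space with its two possible
parities, and the Ramond Fock space.

\section{Proof of Theorem \ref{main}}

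\subsection{The space of matrix elements}

Fix $\la,\la',\mu,\mu'$ and drop them from the notation $F$, $C$. Consider the graded space
\[
H=\bigoplus_\nu(\Om^\nu_{\la'\mu'})^\vee\otimes\Om^\nu_{\la\mu}=\bigoplus_{d\in\Z}H^d .
\]
An element $h\in H^d$ is a finite sum of matrix elements of $\Om$. We denote its correlation functions by
$\br h_\jj$.

Make $N=V(\la')^\vee\otimes V(\la)$ a left module and $N'=V(\mu')^\vee\otimes V(\mu)$ a right module by
\[
a(\phi\otimes w)=\sum\phi S(a_{(1)})\otimes a_{(2)}w,\qquad
(\phi\otimes w)a=\sum\phi a_{(1)}\otimes S(a_{(2)})w .
\]
By \cite[\S23.3]{Lu} they are generated by $\langle\la'|\otimes|\la\rangle$ and $\langle\mu'|\otimes|\mu\rangle$, and
\begin{align*}
N&=\dot U1_{\la-\la'}\Big/\sum_i\bigl(\dot Ue_i^{\la'(h_i)+1}+\dot Uf_i^{\la(h_i)+1}\bigr)1_{\la-\la'},\\
N'&=1_{\mu'-\mu}\dot U\Big/\sum_i1_{\mu'-\mu}\bigl(e_i^{\mu'(h_i)+1}\dot U+f_i^{\mu(h_i)+1}\dot U\bigr).
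\end{align*}
In particular $F(X)=\operatorname{Hom}_U(N,X)$ and $C(X)=N'\otimes_UX$.

A linear map from $V(\la)\otimes V(\mu)$ to the completion of $V(\la')\otimes V(\mu')$ is the same thing as a
functional on $N'\otimes N$. It is an intertwiner if and only if the functional descends to $N'\otimes_UN$.
By \eqref{dec} and Schur's lemma, it is an intertwiner if and only if the functional descends to $H$.
Therefore
\begin{equation}\label{H}
H=N'\otimes_UN=1_{\mu'-\mu}\dot U1_{\la-\la'}/J,
\end{equation}
where $J$ is the sum of the relations of $N$ and $N'$. If $a\in\dot U$ represents $h$, then
\begin{equation}\label{lav}
\br h_\jj(\ell,v)=\ell(av).
\end{equation}
The relations of $N$ are spanned by canonical basis elements \cite[Theorem 25.2.1]{Lu}. So are those
of $N'$, because the anti-involution fixing $e_i$ and $f_i$ preserves the canonical basis
\cite[Theorem 4.3.2]{K1}. Hence the same is true of $J$.

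\subsection{Proof of (c1)}

Let $H_s\subset H$ be the image of $1_{\mu'-\mu}I_s1_{\la-\la'}$. Take $\jj$ with $|\jj|=\xi_s$. Let
$\{\ell_b\}$ be the basis dual to $\{g_b\}$, and let $\{v_b\}$ be the basis dual to $\{g'_b\}$. By (f3), a subset
of the $\ell_b$ is a basis of $C(X_\K)^*$, and a subset of the $v_{b'}$ is a basis of $F(X_\K)$. We call the
indices in these subsets \emph{admissible}.

\begin{lem}\label{gr}
For $h\in H_{s-1}$ and admissible $b,b'$, set $r_{bb'}(h)=\br h_\jj(\ell_b,v_{b'})$. These coefficients lie in
$R$, they do not depend on the ordering of the factors of $X_\jj$, and they identify $H_{s-1}/H_s$ with
the space of all matrices over $R$ with admissible indices. Moreover $\bigcap_sH_s=0$.
\end{lem}

\begin{proof}
Represent $h$ by $a\in1_{\mu'-\mu}I_{s-1}1_{\la-\la'}$, and expand $a=\sum r_{bb'}g_b\otimes g'_{b'}$ modulo $I_s$ as in
(f4). By \eqref{lav} the admissible coefficients are the $r_{bb'}(h)$, and they can be prescribed freely.
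They are independent of the ordering when the bases are matched by (f2).

If $b$ has weight $\mu'-\mu$ but is not admissible, then $g_b\in f_i^{\mu(h_i)+1}\W$ for some $i$, so the
corresponding terms lie in $J+I_s$. The same holds for $b'$. Hence $h\in H_s$ when all the $r_{bb'}(h)$
vanish.

Finally, $J$ and the $I_s$ are spanned by subsets of one basis, so $\bigcap_s(J+I_s)=J$.
\end{proof}

By induction on $s$ we find that
\begin{equation}\label{sep}
h\in H_s\quad\Longleftrightarrow\quad\br h_\jj=0\ \text{ whenever }|\jj|\in\{\xi_1,\dots,\xi_s\}.
\end{equation}
Therefore the monomials in the Fourier components separate the elements of $H$. On a finite
dimensional subspace of $H$ they span all linear functionals, which is the first assertion of (c1).

The module $V(\nu)$ occurs in $V(\la)\otimes V(\mu)$ whenever $\la+\mu-\nu$ lies in the root lattice
\cite[\S2.7]{KW}. Every class modulo the root lattice meets $P_k$, so $\Om^\nu\ne0$. The rest of
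(c1) follows.

\subsection{Two lemmas on lattices}

For $n=1$ and $X_\jj=V_{j,z}$, write $L_j=\W^+$ and $L'_j=\W'^+$. These are $\C[z]$-lattices. Choose
$c\ge0$ such that, for all $j$,
\begin{equation}\label{c}
z^cV_j[z]\subset L_j\subset V_j[z],\qquad z^cV^*_j[z]\subset L'_j\subset V_j^*[z].
\end{equation}
Let $\widetilde L_j\subset z^{-c}V_j[z]$ be the lattice dual to $L'_j$. It is stable under $\Up$. It has the same
component as $L_j$ in the lowest weight, but in general it is larger than $L_j$.

Now let $\jj$ be arbitrary with $n\ge1$. Set $j=j_n$, $z=z_n$, $\F=\C((z_1))\cdots((z_{n-1}))$ and
$A=\F[[z]]$. Let $Y$ be the product of the first $n-1$ factors of $X_\jj$, taken over $\F$.

\begin{lem}\label{loc}
The $g_b$ form an $A$-basis of $A(Y\otimes L_j)$, and the $g'_b$ form an $A$-basis of $A(Y^*\otimes L'_j)$.
\end{lem}

\begin{proof}
Put $Z=L_j/zL_j$. By (f3) and Nakayama's lemma it suffices to show that $u$ generates $Y\otimes Z$
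over $\F\otimes\Up$. Since $Z$ is generated by its highest weight vector, this follows if every submodule
$Q\subset Y\otimes Z$ has the form $Y\otimes Z'$. To see this we adapt an argument of \cite{KKKO}.

Let $\mathcal R$ be the universal $R$-matrix with first leg in $B$, and let $Y_w$ be $Y$ with an additional
spectral parameter $w$. On $Y\otimes Z\otimes Y_w$, the coefficients of the series
$(\Delta\otimes1)\mathcal R=\mathcal R_{13}(w)\mathcal R_{23}(w)$ preserve $Q\otimes Y$.

Elements of $B$ of large degree kill $Z$. Hence $\mathcal R_{23}(w)$ is a polynomial in $w^{-1}$, and
$\mathcal R_{23}(1)$ is invertible, being the product of a diagonal and a unipotent operator. Up to a scalar
series, $\mathcal R_{13}(w)$ is rational, and we may normalize it to be regular and non-zero at $w=1$.
Since $Y\otimes Y$ is absolutely irreducible by (f2), its value there is a multiple of the flip $P_{13}$.
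Therefore
\[
\mathcal R_{23}(1)(Q\otimes Y)=P_{13}(Q\otimes Y).
\]
The right hand side is stable under $\operatorname{End}Y$ acting on the first factor, and this action commutes
with $\mathcal R_{23}(1)$. So $Q$ is stable under $\operatorname{End}Y$, as required.

The antipode turns the second assertion into the same statement for a product $Z\otimes Y$. There
$\mathcal R_{13}(1)P_{23}$ preserves $Q\otimes Y$, and we conclude in the same way.
\end{proof}

Take an integer $p\ge c$. Set $\beta=2p\rho^\vee$, where $2\rho^\vee$ is the sum of the positive coroots of
$\mathfrak g$, and put
\[
\beta_j=\br{\beta,\varpi_j}\ge p,\qquad z^{-\beta}=\prod_az_a^{-\beta_{j_a}}.
\]
Let $t$ be the translation in the affine Weyl group that acts on affine weights of level zero by
$\eta\mapsto\eta+\br{\beta,\eta}\delta$. Choose a reduced expression $t=s_{i_1}\cdots s_{i_r}$, and let
\[
\D=B_{i_1}\cdots B_{i_r}\subset U
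\]
be the span of the products. Note that $\Delta\D\subset\D\otimes\D$.

\begin{lem}\label{dem}
\begin{enumerate}
\item[(i)] $\D\widetilde L_j\subset z^{-\beta_j}L_j$ for every $j$.
\item[(ii)] $\D\,\W^+\supset z^{-\beta}\W^+$ for every $\jj$.
\item[(iii)] The image of $\D\Up1_{\la-\la'}$ in $N$ has finite dimensional homogeneous components.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_w$ be Lusztig's symmetries. We claim that
\begin{equation}\label{BT}
\D Q=B\,T_tQ
\end{equation}
for any $B$-submodule $Q$ of an integrable module. The inclusion $\supset$ is clear. For the other one it
is enough, by induction, to show that $B_iT_wQ\subset BT_{s_iw}Q$ when $s_iw$ is longer than $w$. In that case
$T_w^{-1}(e_i)\in B$ \cite[\S40.1]{Lu}, so $T_wQ$ is stable under $e_i$. Then $T_{s_iw}Q$ is stable under
$f_i$, and $\C[e_i]T_{s_iw}Q$ is stable under both $e_i$ and $f_i$. The latter space is therefore stable under
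$T_i^{-1}$ and contains $T_wQ$. Since $B_i=B\,\C[f_i]$, the claim follows.

(i) On the weight space $\eta$ of $V_{j,z}$, the operator $T_t$ raises the degree by $\br{\beta,\eta}$. For the
lowest weight this number is $-\beta_j$, and there $\widetilde L_j$ agrees with $L_j$. For any other weight it is at
least $-\beta_j+2p$, so that component of $\widetilde L_j$ is mapped into
$z^{-\beta_j+2p-c}V_j[z]\subset z^{-\beta_j}L_j$. Now apply \eqref{BT}.

(ii) We have $\W^+=Bu^-$, where $u^-$ is the product of the lowest weight vectors. For each $w$ and $i$, no two
of the numbers $\br{h_i,w\varpi_j}$ have opposite signs. Hence $T_w$ acts on $u^-$ factor by factor, up to a
non-zero scalar. In particular $T_tu^-$ is proportional to $z^{-\beta}u^-$, and \eqref{BT} gives the assertion.

(iii) The image lies in $V(\la')^\vee\otimes\D\Up|\la\rangle$. The space $\Up|\la\rangle$ is finite dimensional, and
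$B_iQ=\C[f_i]Q$ is finite dimensional for any finite dimensional $B$-submodule $Q$. So $\D\Up|\la\rangle$ is
finite dimensional.
\end{proof}

It is essential that (i) has the larger lattice on the left and the smaller one on the right. This prevents the
loss $c$ in \eqref{c} from accumulating in the induction below.

\subsection{Proof of (c2)}

Consider the following condition on a system of fields.
\begin{enumerate}
\item[($*$)] For each $(m^*,m,d)$ and each $s$, there is an $h\in H^d$ such that $G_\jj=\br h_\jj$ whenever
$|\jj|\in\{\xi_1,\dots,\xi_s\}$.
\end{enumerate}

A representation of the coset algebra satisfies ($*$). Indeed, by (f4) the ideal $I_s$ is the common
annihilator of the $X_\jj$ in question. So $(\dot U/I_s)1_{\la-\la'}$ embeds in a finite sum of them, and its
quotient $X=N/I_sN$ belongs to $\mathcal F$. We have $C(X)=H/H_s$ by \eqref{H}. Let $v_0\in F(X)$ be the
generator, and let $h$ be a lift of $\br{m^*,\psi_X[d](m\otimes v_0)}$. Any homogeneous $v\in F(X_\jj)$ is the image
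of $v_0$ under a morphism $X\to X_\jj$. Hence (m1), (m2) and \eqref{lav} give $G_\jj=\br h_\jj$. Together with
\eqref{sep}, the same argument shows that the fused operators are determined by the fields.

From now on we use only ($*$).

\begin{prop}\label{key}
Let $M$ satisfy ($*$), and fix $m$ and $d$. There is a finite dimensional subspace $E\subset H^d$ with the following
property: for each $m^*$ there is an $h\in E$ such that $G_\jj=\br h_\jj$ for all $\jj$.
\end{prop}

\begin{proof}
Choose $p_0\ge0$ so that all the series $\psi(\ell,v;z)m$ lie in $z^{-p_0}M[[z]]$, and take $p=p_0+2c+1$ in the
definition of $\D$. Let $E$ be the degree $d$ part of the image of $1_{\mu'-\mu}\D\Up1_{\la-\la'}$ in $H$. It is
finite dimensional by Lemma \ref{dem}(iii).

We first show that, for any non-empty $\jj$, any admissible $b,b'$ and any $h\in E$,
\begin{equation}\label{bound}
G_\jj(\ell_b,v_{b'})\in z^{-\beta_j}A,\qquad \br h_\jj(\ell_b,v_{b'})\in z^{-\beta_j}A .
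\end{equation}
The notation is that of Lemma \ref{loc}. By that lemma, $\ell_b$ maps $A(Y\otimes L_j)$ to $A$, and
$v_{b'}\in A(Y\otimes\widetilde L_j)$. By \eqref{c} and Lemma \ref{fus}, $z^c\ell_b$ and $z^cv_{b'}$ are then $A$-linear
combinations of the $\ell_1*\dots*\ell_n$ and of the $v_1*\dots*v_n$, respectively. The right hand side of \eqref{G}
lies in $z^{-p_0}A$. This gives the first bound, since $p_0+2c\le\beta_j$.

For the second, represent $h$ by $a\in\D\Up$. Lemma \ref{dem}(i) gives
\[
av_{b'}\in A(Y\otimes\D\widetilde L_j)\subset z^{-\beta_j}A(Y\otimes L_j),
\]
and the bound follows from \eqref{lav}.

Next we show by induction on $s$ that the element in ($*$) can be chosen in $E$. Suppose $h\in E$ works for
$s-1$, taking $h=0$ if $s=1$. Let $h'\in H^d$ work for $s$. Then $h'-h\in H_{s-1}$ by \eqref{sep}. Its coefficients are
\[
r_{bb'}=G_\jj(\ell_b,v_{b'})-\br h_\jj(\ell_b,v_{b'})\in R,\qquad |\jj|=\xi=\xi_s .
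\]
By Lemma \ref{gr} we may compute them with any chosen factor of $X_\jj$ in the last place. So \eqref{bound}
bounds the order of the pole in every variable, and $r_{bb'}\in z^{-\beta}R^+$. (For $s=1$ this is trivial, as $R=\C$.)
By (f3) and Lemma \ref{dem}(ii) we can write
\[
r_{bb'}g_b=x_{bb'}u,\qquad g'_{b'}=u^*y_{b'},
\]
with homogeneous weight vectors $x_{bb'}\in\D\Up$ and $y_{b'}\in\Up$. Let $h''$ be the class of
$\sum x_{bb'}1_\xi\, y_{b'}$, summed over admissible indices. It lies in $E\cap H_{s-1}$, and by (f4) it has the same
coefficients as $h'-h$. Hence $h+h''\equiv h'$ modulo $H_s$, which completes the induction.

The elements of $E$ that work for a given $s$ thus form a non-empty affine subspace. These subspaces decrease with
$s$. Since $E$ is finite dimensional, they have a common point.
\end{proof}

Let $\mathcal A=\bigoplus_d\mathcal A_d$ be the free algebra on the Fourier components and the projections. The
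coefficient of $z^d$ has degree $d$, and we grade $\mathcal E$ accordingly. The algebra $\mathcal A$ acts on both $M$ and
$\Om$. By Proposition \ref{key}, for each $m\in M$ and each $d$ there is a finite dimensional graded subspace
$\Om(m,d)\subset\Om$ such that
\[
a\in\mathcal A_d,\quad a\,\Om(m,d)=0\qquad\Longrightarrow\qquad am=0 .
\]
For $a\in\mathcal E_d$, use (c1) to choose $a'\in\mathcal A_d$ that agrees with $a$ on $\Om(m,d)$, and define $am=a'm$.
This does not depend on the choice, and it is bilinear in $a$ and $m$.

This rule is an action of $\mathcal E$. Given homogeneous $a,b\in\mathcal E$, choose $b'$ agreeing with $b$ on
$\Om'=\Om(m,\deg b)+\Om(m,\deg a+\deg b)$. Then choose $a'$ agreeing with $a$ on $b\Om'+\Om(bm,\deg a)$. We get
$(ab)m=a'b'm=a(bm)$. By construction the action extends that of the fields.

Finally, let $\epsilon\in\mathcal E_0$ be an idempotent of finite rank that is the identity on $\Om(m,0)$. Then $\epsilon m=m$. So
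$\mathcal Em$ is a quotient of
\[
\mathcal E\epsilon\simeq\bigoplus_\nu\Om^\nu\otimes(\epsilon\Om^\nu)^* .
\]
Thus $M$ is a sum, and hence a direct sum, of copies of the $\Om^\nu$. This proves (c2). \qed

\section{Proof of Theorem \ref{dva}}

By subsection 4.4 it suffices to deduce ($*$) from (b1)--(b3). Here the weights $\xi_s$ simply count the number $n$ of
fields. Omitting fractional powers, set
\begin{align*}
\Phi_\pp(z_1,\dots,z_n)&=\prod_{a<b}\eta_I(z_b/z_a)\,
\Phi^{(\ka_0,\ka_1)}(z_1)\cdots\Phi^{(\ka_{n-1},\ka_n)}(z_n),\\
\Psi(z_1,\dots,z_n)&=\prod_{a<b}(1-x^{-2}z_b/z_a)\,\eta_{II}(z_b/z_a)\,\Psi^*(z_1)\cdots\Psi^*(z_n).
\end{align*}
Let $v_\pp$ and $\ell_*$ be their leading terms. We use the standard properties listed as (a1) and (a3) in \cite{JS}.
The first implies that these operators are meromorphic, and holomorphic near the region
\[
\mathcal U=\{|z_1|\ge\dots\ge|z_n|\}.
\]
The second describes them at $z_1=x^{-2}z_2$. Contracting the first two indices of $\Phi_\pp$ there gives
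$\delta_{\ka_0\ka_2}\Phi_{(\ka_2,\dots,\ka_n)}(z_3,\dots,z_n)$, times a scalar that does not vanish on $\mathcal U$. The operator
$\Psi$ becomes a non-zero pairing of the first two indices, times
\begin{equation}\label{red}
\prod_{b\ge3}(1-x^{-2}z_b/z_2)\,\Psi(z_3,\dots,z_n).
\end{equation}
Call a point of $\mathcal U$ \emph{good} if no ratio $z_b/z_a$ equals $x^2$, except possibly $z_2/z_1$.

\begin{lem}\label{ind}
At a good point, the $v_\pp$ for paths with given ends are linearly independent, and $\ell_*\ne0$.
\end{lem}

\begin{proof}
By (f1) we may prove this for the operators instead. We use induction on $n$. A linear relation among the $\Phi_\pp$
remains valid when one more VO, with variable $z_0$, is placed on the left. This holds for large $|z_0|$ by
expansion, and then for $|z_0|\ge|z_1|$ by continuation. Put $z_0=x^{-2}z_1$ and contract. For each value of $\ka_1$ we obtain
a relation among products of $n-1$ VO's, so all the coefficients vanish.

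The same argument applies to $\Psi$ if $z_2\ne x^2z_1$. If $z_2=x^2z_1$, use \eqref{red} directly.
\end{proof}

Suppose $h\in H^d$ reproduces the correlation functions with fewer than $n$ fields. Subtract $\br h$ from $G$. The
conditions (b1)--(b3) are linear, so they continue to hold. By (b3), the $n$-point functions $\Gamma_\pp$ now have no
pole on $z_2=x^2z_1$. Hence they are holomorphic at every good point.

There is at most one admissible $b$, because there is at most one path of level one with given ends. If there is none,
there is nothing to prove. Otherwise set $r_{b'}=G_\jj(\ell_b,v_{b'})$ for admissible $b'$. These are homogeneous
meromorphic functions on $(\C^\times)^n$. By Lemma \ref{gr} it remains to show that $r_{b'}\in R$.

Choose $h_{b'}\in H$ whose correlation functions with fewer than $n$ fields vanish, and whose matrix in
Lemma \ref{gr} is the matrix unit at $(b,b')$. Then $G_\jj=\sum r_{b'}\br{h_{b'}}_\jj$. The $\br{h_{b'}}_\jj$ are linearly
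independent and satisfy the same relation (b2) as $G_\jj$. Hence the $r_{b'}$ are symmetric.

We claim that they are holomorphic at every good point. Write
\[
\ell_b\otimes v_{b'}=\sum_\pp\gamma_\pp\,\ell_*\otimes v_\pp,\qquad\text{so that}\qquad
r_{b'}=\prod_{a<a'}(1-x^{-2}z_{a'}/z_a)\sum_\pp\gamma_\pp\Gamma_\pp .
\]
By Lemma \ref{ind}, the $\gamma_\pp$ are no more singular than $\ell_b\otimes v_{b'}$.

If $z_2\ne x^2z_1$, the specialized tensor product is irreducible \cite{CP}. Then the $g_b$ and the $g'_b$ specialize to
bases, and $\ell_b\otimes v_{b'}$ is regular.

If $z_2=x^2z_1$, consider the two orderings of the first two factors. In one of them the specialized module is generated
by $u$, and in the other its dual is generated by $u^*$ \cite{CP,AK}. So $\ell_b$ is regular in one ordering and $v_{b'}$ in
the other. The $R$-matrix relating them and its inverse have at most a simple pole. Therefore $\ell_b\otimes v_{b'}$ has at
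most a simple pole, which the factor $1-x^{-2}z_2/z_1$ cancels. The claim follows.

Every non-empty symmetric hypersurface in $(\C^\times)^n$ contains a good point. Indeed, either it has a point where no
ratio equals $x^2$, which we can permute into $\mathcal U$, or it contains the hypersurface $z_2=x^2z_1$. So $r_{b'}$ is
holomorphic on $(\C^\times)^n$. Its expansion lies in $\LL$, so it has a pole of finite order at $z_n=0$, and by symmetry at
each $z_a=0$. Being homogeneous, it is a Laurent polynomial. \qed

\section{Vertex operators of vertex type}

For the vertex models, the identification of the half-infinite chain with a highest weight module is the basic
hypothesis of \cite{JM}. Our argument shows that this identification follows from the relations of the VO's.

In the definitions of subsection 3.1, omit the labels $\mu,\mu'$. Replace $C_{\mu'\mu}(X)$ by $X$, and replace
$\ell_1*\dots*\ell_n$ by $\ell_1\otimes\dots\otimes\ell_n$. A representation is then a space $M=\bigoplus_{\la\in P_k}M_\la$ with
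fields $M_\la\to M_{\la'}((z))$, labelled by $\ell\in V_j^*$ and $v\in F_{\la'\la}(V_j)$, and subject to (m1) and (m2). No
action of $U$ on $M$ is assumed. The components of the $\Phi_v(z)$ give a representation on $\bigoplus_\la V(\la)$.

\begin{thm}
The representation $\bigoplus_{\la\in P_k}V(\la)$ is irreducible, and every representation is a direct sum of copies of it.
\end{thm}

\begin{proof}
The space of matrix elements is now $N$ instead of $H$, and $\mathcal E$ is spanned by all homogeneous endomorphisms
of $\bigoplus_\la V(\la)$. Every index $b$ is admissible, and the idempotent $1_{\mu'-\mu}$ is dropped. Since
Lemma \ref{dem}(iii) was proved for $N$, the proofs in Section 4 apply unchanged.
\end{proof}

All our results concern the full algebra of fields, which connects the different sectors. We have not treated the
subalgebras generated by neutral currents such as the DVA current, nor the question of Sugawara operators raised
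in \cite{JS}.

\end{document}
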